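\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remark}[lemma]{REMARK}

\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U_c}
\newcommand{\Px}{\mathcal P(X)}
\newcommand{\bup}{\widetilde{\B^\ast}}
\newcommand{\hh}{{}^\ast\mathcal H}
\newcommand{\supp}{\operatorname{supp}}

\title{Nearly hyperharmonic majorants\\ without extreme measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\W)$ be a balayage space and $\vp\ge 0$ a quasi-universally measurable
function on $X$. Define $M_\vp(x)$ as the supremum of the integrals of $\vp$
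against the representing measures for $x$. W.~Hansen and I.~Netuka proved that
$M_\vp$ is the least nearly hyperharmonic majorant of $\vp$ and that
$M_\vp=\vp\vee\hat M_\vp$. Their argument uses the Hahn--Banach theorem,
Choquet's integral representation and the description of the extreme
representing measures.

We give a proof which needs none of these. A convex combination of two
hyperharmonic functions settles the upper semicontinuous case, and monotone
convergence does the rest. The corresponding theorem for Jensen measures and
locally lower bounded functions on harmonic spaces is included.
\end{abstract}

\section{Harmonic kernels and representing measures}

Throughout, $(X,\W)$ is a balayage space in the sense of \cite{BH}. In
particular, $X$ is locally compact and second countable, and the positive
hyperharmonic functions form a $\wedge$-stable convex cone $\W$ of lower
semicontinuous functions $X\to[0,\infty]$. We write $\C(X)$ for the space of real
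continuous functions, $\U$ for the family of relatively compact open sets, and
$\hat f$ for the greatest lower semicontinuous minorant of a function $f$. The
set $\Px$ consists of those $p\in\W\cap\C(X)$ for which $p/v$ tends to $0$ at
infinity with a suitable strictly positive $v\in\W\cap\C(X)$. For $\vp\ge0$,
$w\in\W$ and $A\subset X$, put
\[
R_\vp:=\inf\{w'\in\W\colon w'\ge\vp\},\qquad R_w^A:=R_{1_Aw}.
\]

We use the following basic facts from \cite[Chapters II, III and VI]{BH}; for
the harmonic kernels see also the summary in \cite[Theorem 3.11]{BoH}.
\begin{itemize}
\item[(P)] There is a strictly positive $u_0\in\W\cap\C(X)$, and each $w\in\W$
is the limit of an increasing sequence in $\Px$.
\item[(H1)] For every open set $V$ there is a kernel $H_V$ such that
$H_Vw=R_w^{V^c}$ for all $w\in\W$. The measure $H_V(x,\cdot)=\ve_x^{V^c}$ is
carried by $V^c$, and it is the Dirac measure $\ve_x$ if $x\in V^c$.
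\item[(H2)] If $V\in\U$, then $H_Vf$ is continuous on $V$ for every bounded Borel
function $f$ with compact support and for every $f\in\W\cap\C(X)$.
\end{itemize}
By (P), applied to $u_0$, a bounded function with compact support has a majorant
in $\Px$.

A Radon measure $\mu\ge0$ is a \emph{representing measure} for $x$, written
$\mu\in\M_x(\W)$, if $\int w\,d\mu\le w(x)$ whenever $w\in\W$. Examples are
$\ve_x$ and the measures $H_V(x,\cdot)$.

A set $P$ is \emph{polar} if $\hat R_{u_0}^P=0$. Let $\bup$ be the
$\sigma$-algebra of sets which differ from a universally measurable set by a
polar set. Such sets are $\mu$-measurable for every $\mu\in\M_x(\W)$. To see
this, let $P$ be polar and $x\notin P$. Since $R_{u_0}^P=\hat R_{u_0}^P$ off $P$
\cite[VI.2.4]{BH}, there are $w_n\in\W$ with $w_n\ge u_0$ on $P$ and
$w_n(x)<2^{-n}$. Their sum is $\mu$-integrable and infinite on $P$, so $P$ is a
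$\mu$-null set.

Finally, the supremum of a family of lower semicontinuous functions $f$ on $X$
is the supremum of a countable subfamily. This is the Lindel\"of property,
applied to the sets $\{f>t\}$ for rational $t$.

\section{Envelopes of a positive function}

A function $u\colon X\to[0,\infty]$ is \emph{nearly hyperharmonic} if
$\int^\ast u\,d\ve_x^{V^c}\le u(x)$ whenever $x\in V\in\U$. Given a
$\bup$-measurable $\vp\colon X\to[0,\infty]$, let $N_\vp$ be the infimum of its
nearly hyperharmonic majorants, and define
\begin{align*}
M_\vp(x)&:=\sup\Bigl\{\int\vp\,d\mu\colon \mu\in\M_x(\W)\Bigr\},\\
M'_\vp(x)&:=\sup\{H_V\vp(x)\colon x\in V\in\U\},\qquad S_\vp:=\vp\vee M'_\vp .
\end{align*}
Thus $H_V\vp\le S_\vp$ on all of $X$ for every $V\in\U$. Directly from the
definitions,
\begin{equation}\label{easy}
S_\vp\le M_\vp\le R_\vp\qquad\text{and}\qquad S_\vp\le N_\vp\le R_\vp .
\end{equation}

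As in \cite{HN18,HN19}, we approximate $\vp$ from below by the class $\Psi_\vp$ of
bounded upper semicontinuous functions $\psi$ such that $0\le\psi\le\vp$ and
$\supp\psi$ is a compact subset of $\{\vp>0\}$. This class is $\vee$-stable.

\begin{lemma}\label{inner}
Let $\vp\ge0$ be $\bup$-measurable.
\begin{itemize}
\item[\rm(i)] If $\mu\in\M_x(\W)$, some increasing sequence in $\Psi_\vp$
converges to $\vp$ $\mu$-a.e.
\item[\rm(ii)] $H_V\vp$ is lower semicontinuous on $V$ for every $V\in\U$, and
$M'_\vp$ is lower semicontinuous on $X$.
\item[\rm(iii)] There is an increasing sequence $(\psi_m)$ in $\Psi_\vp$ with
$M'_{\psi_m}\uparrow M'_\vp$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For each rational $t>0$, exhaust $\{\vp>t\}$ up to a $\mu$-null set by
countably many compact subsets $K$. Enumerate the resulting functions $t1_K$ and
take successive maxima.

(ii) By (i), $H_V\vp=\sup\{H_V\psi\colon\psi\in\Psi_\vp\}$. Now use (H2) and
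$M'_\vp=\sup_{V\in\U}1_VH_V\vp$.

(iii) The same two formulas show that $M'_\vp$ is the supremum of the lower
semicontinuous functions $M'_\psi$, $\psi\in\Psi_\vp$. Countably many $\psi$
suffice, and again we take successive maxima.
\end{proof}

\section{Equality of the envelopes}

The aim of this section is a direct proof of the theorem of Hansen and Netuka
\cite[Theorem 3.1]{HN19}, together with its supplements.

\begin{theorem}\label{main}
If $\vp\colon X\to[0,\infty]$ is $\bup$-measurable, then $M_\vp$ is the least
nearly hyperharmonic majorant of $\vp$, and
\[
M_\vp=N_\vp=\vp\vee M'_\vp=\vp\vee\hat N_\vp .
\]
Consequently, $M_\vp$ is measurable for every $\sigma$-algebra which contains the
Borel sets and makes $\vp$ measurable.
\end{theorem}

\begin{remark}{\rm
Results of this type go back to Mertens \cite{Me} and the theory of strongly
supermedian functions \cite{Fe,BB}, under stronger measurability assumptions.
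For the classical case, Cole and Ransford \cite[Theorem 1.3]{CR} showed that
harmonic measures and the Dirac measure give the same envelope as Jensen
measures. Spaces satisfying the axiom of polarity are treated in \cite{HN18}.
}\end{remark}

Everything rests on the next lemma. The device of mixing a function with its
reduction on a set of approximate contact is familiar from optimal stopping (see
\cite{Ma,EK}), and \cite[Proposition 3.3]{HN19} is related to it. There it is
applied to the envelope itself. We apply it to an \emph{arbitrary} hyperharmonic
majorant and pass to the envelope only afterwards. The set of approximate contact
is then closed, and no regularity of the envelope is needed.

\begin{lemma}\label{key}
Let $\psi$ be upper semicontinuous and $0\le\psi\le p$, where $p\in\Px$. Then
$R_\psi\le S_\psi$. Hence $S_\psi=M_\psi=N_\psi=R_\psi$.
\end{lemma}

\begin{proof}
Choose a strictly positive $v\in\W\cap\C(X)$ such that $p/v$ tends to $0$ at
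infinity. After scaling, $p\le v$. Fix $\ve\in(0,1)$, and consider any $w\in\W$
with $\psi\le w\le p$. The set
\[
V:=\{w>\psi+\ve v\}
\]
is open and lies in the compact set $\{p\ge\ve v\}$. So $V\in\U$.

If $w'\in\W$ and $w'\ge w$ on $V^c$, then $(1-\ve)w+\ve w'$ majorizes $\psi$: on
$V^c$ it is at least $w$, and on $V$ it is at least $w-\ve v$. Taking the infimum
over $w'$ gives
\[
R_\psi\le(1-\ve)w+\ve H_Vw .
\]
The measures $H_V(x,\cdot)$ are carried by $V^c$, where $w\le\psi+\ve v$. Hence
$H_Vw\le H_V\psi+\ve v\le S_\psi+\ve v$, and
\[
R_\psi\le(1-\ve)w+\ve(S_\psi+\ve v).
\]
The set $V$ no longer appears. As $\W$ is $\wedge$-stable, the infimum of the
admissible functions $w$ is $R_\psi$, so we may replace $w$ by $R_\psi$ in this
inequality. Since $R_\psi$ is finite, we obtain $R_\psi\le S_\psi+\ve v$. Now let
$\ve\to0$ and recall (\ref{easy}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
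Put $u:=S_\vp$, and fix $x\in X$ and $\mu\in\M_x(\W)$. Taking termwise maxima of
the sequences in Lemma \ref{inner}(i) and (iii), we find an increasing sequence
$(\psi_m)$ in $\Psi_\vp$ with $S_{\psi_m}\uparrow u$ $\mu$-a.e. Every majorant
$w\in\W$ of $\psi_m$ majorizes $S_{\psi_m}$, so that
$\int S_{\psi_m}\,d\mu\le w(x)$. Therefore, by Lemma \ref{key},
\[
\int S_{\psi_m}\,d\mu\le R_{\psi_m}(x)=S_{\psi_m}(x)\le u(x).
\]
Monotone convergence yields
\begin{equation}\label{mean}
\int u\,d\mu\le u(x).
\end{equation}
So $u$ is a nearly hyperharmonic majorant of $\vp$, and $M_\vp\le u$. By
(\ref{easy}), $u=M_\vp=N_\vp$. Since $M'_\vp$ is lower semicontinuous,
$M'_\vp\le\hat u\le u$, and hence $u=\vp\vee\hat u$.
\end{proof}

We turn to the further assertions of \cite[Theorem 3.7]{HN19}. A function $u$ is
\emph{harmonic} on an open set $U$ if it is real and continuous on $U$ and
$H_Vu=u$ for all $V\in\U$ with $\overline V\subset U$.

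\begin{theorem}\label{supplement}
Let $\vp\colon X\to[0,\infty]$ be $\bup$-measurable.
\begin{itemize}
\item[\rm(i)] $N_\vp=\sup\{N_\psi\colon\psi\in\Psi_\vp\}$, and for some increasing
sequence $(\psi_m)$ in $\Psi_\vp$,
\[
N_\vp=\vp\vee\sup\nolimits_m R_{\psi_m}=\vp\vee\sup\nolimits_m\hat R_{\psi_m}.
\]
\item[\rm(ii)] Suppose that $\vp\le s\in\W\cap\C(X)$ and that $\alpha\vp\le M_\vp$
on an open set $U$, where $\alpha>1$. Then $M_\vp$ is harmonic on $U$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $u:=M_\vp=N_\vp$.

(i) Lemma \ref{inner}(i) gives $M_\vp=\sup\{M_\psi\colon\psi\in\Psi_\vp\}$, and
$M_\psi=N_\psi$. For the sequence of Lemma \ref{inner}(iii) we have
$M'_{\psi_m}\le\hat R_{\psi_m}\le R_{\psi_m}=N_{\psi_m}\le u$, and the claim
follows from $u=\vp\vee M'_\vp$.

(ii) Let $V\in\U$ with $\overline V\subset U$, and put $\lambda:=1/\alpha$ and
$f:=1_{V^c}u$. Then $\vp\le\lambda u+(1-\lambda)f$, so (\ref{mean}) gives
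$u\le\lambda u+(1-\lambda)M_f$. As $u\le s<\infty$, this means
\[
u\le M_f=\sup\{R_\psi\colon\psi\in\Psi_f\}.
\]
Fix $\psi\in\Psi_f$. If $\psi\le w\in\W$ and $\ve>0$, then (P) and the compactness
of $\supp\psi$ provide $q\in\Px$ with $\psi\le q\le w+\ve u_0$. So $R_\psi$ is the
infimum of its majorants in $\Px$, and by the Lindel\"of property there are
$q_n\in\Px$ with $q_n\downarrow R_\psi$. Since $\psi=0$ on $V$,
\[
R_\psi\le R_{q_n}^{V^c}=H_Vq_n\downarrow H_VR_\psi=H_VN_\psi\le H_Vu .
\]
Thus $u\le H_Vu$, that is, $u=H_Vu$. Finally, $H_Vu$ and $H_V(s-u)$ are lower
semicontinuous on $V$ and have the continuous real sum $H_Vs$. So $u$ is
continuous on $V$.
\end{proof}

\begin{remark}{\rm
In \cite{HN19}, the inequality $R_\psi\le S_\psi$ is the outcome of three steps.
The Hahn--Banach theorem and weak$^\ast$ compactness produce $\mu\in\M_x(\W)$ with
$\int\psi\,d\mu=R_\psi(x)$. Choquet's theorem and the description of the extreme
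points of $\M_x(\W)$ replace $\mu$ by reduced measures of finely closed sets. A
formula for iterated balayage then leads to harmonic measures. Lemma \ref{key}
takes the place of all three steps. It also makes the separate proof of
$R_\psi=\psi\vee\hat R_\psi$ unnecessary, because $M'_\psi$ is lower
semicontinuous.

This comparison, like all our numbered references to \cite{HN19}, concerns the
first arXiv version. According to \cite[Section 2]{HN20}, the journal version
relies on the extreme points as well.
}\end{remark}

\section{Jensen measures on harmonic spaces}

Assume now that $(X,\W)$ is a harmonic space, so that $H_V(x,\cdot)$ is carried by
$\partial V$ whenever $x\in V\in\U$. For open $U$, let $\hh(U)$ be the cone of
hyperharmonic functions $U\to(-\infty,\infty]$. Nearly hyperharmonic functions
are now allowed to change sign, but have to be locally lower bounded. The
definitions of $N_\vp$, $M'_\vp$ and $S_\vp$ extend to locally lower bounded
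$\vp$. We use these standard facts.
\begin{itemize}
\item[(a)] Hyperharmonicity is a local property and is preserved by finite
minima. If $u$ is nearly hyperharmonic, then $\hat u$ is hyperharmonic
\cite{Ba,CC}.
\item[(b)] $(U,\hh^+(U))$ is again a harmonic space, with the same kernels $H_V$
for $V$ relatively compact in $U$ \cite[V.1.1]{BH}. Polar sets of $X$ have polar
traces on $U$.
\item[(c)] Every function in $\hh(X)$ has a minorant in $\hh(X)\cap\C(X)$
\cite[Section 2.3]{CC}.
\end{itemize}

For $x\in U$, the set $\J_x(U)$ of \emph{Jensen measures} consists of the measures
$\mu$ with compact support in $U$ such that $\int w\,d\mu\le w(x)$ for all
$w\in\hh(U)$. Let $J_\vp(x)$ be the supremum of $\int\vp\,d\mu$ over
$\mu\in\J_x(X)$. Let $J'_\vp(x)$ be the supremum over the union of the sets
$\J_x(U)$ with $x\in U\in\U$. Then
\begin{equation}\label{easyJ}
S_\vp\le J'_\vp\le J_\vp\qquad\text{and}\qquad S_\vp\le N_\vp .
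\end{equation}
If $\vp\ge0$, then $J_\vp\le M_\vp$, and Theorem \ref{main} shows at once that all
these envelopes agree. The next theorem covers functions of either sign. It
contains \cite[Theorem 4.1, Corollaries 4.3 and 4.4]{HN19}. Its hypothesis on
harmonic functions is automatic if the constants are harmonic.

\begin{theorem}\label{jensen}
Let $\vp$ be $\bup$-measurable and locally lower bounded. Suppose that every
$U\in\U$ carries a harmonic function $h$ with $\vp+h\ge0$ on $U$. Then $J_\vp$ is
the least nearly hyperharmonic majorant of $\vp$, and
\[
J_\vp=J'_\vp=\vp\vee M'_\vp=N_\vp=\vp\vee\hat J_\vp .
\]
\end{theorem}

\begin{proof}
Let $u:=S_\vp$. For $U\in\U$, define
$u_U:=\sup\{H_V\vp\colon V\in\U,\ \overline V\subset U\}$ on $U$, the empty set
$V$ being allowed. Theorem \ref{main}, applied to $\vp+h$ on the space $U$, shows
that $u_U$ is nearly hyperharmonic on $U$ and $u_U=\vp\vee\hat u_U$. Along an
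exhaustion of $X$ these functions increase to $u$. Hence $u$ is nearly
hyperharmonic and $u=\vp\vee\hat u$. In view of (\ref{easyJ}), it remains to prove
$\int u\,d\mu\le u(x)$ for $\mu\in\J_x(X)$ and $u(x)<\infty$.

By (a) and (c), there is $s\in\hh(X)\cap\C(X)$ with $s\le u$. By Lemma
\ref{inner}(i), it is enough to show that $\int(s+\psi)\,d\mu\le u(x)$ for
$\psi\in\Psi_{u-s}$. Choose $p\in\Px$ with $p\ge\psi$, choose $v$ as in the
definition of $\Px$, and let $\ve>0$. Take a compact neighborhood $L$ of the
compact set $K:=\{x\}\cup\{p\ge\ve v\}$, a set $U\in\U$ containing $L$, and $h$ as
in the hypothesis.

On $U$, the function $1_L(s+\psi+h)^+$ is bounded and upper semicontinuous, has
compact support, and lies below the nearly hyperharmonic function $u+h\ge0$. We
apply Lemma \ref{key} to it on the space $U$ and subtract $h$. This gives
$w\in\hh(U)$ such that
\[
w\ge s+\psi\ \text{ on }L\qquad\text{and}\qquad w(x)\le u(x)+\ve .
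\]
Define $g:=(w+\ve v)\wedge(s+p)$ on $L$ and $g:=s+p$ on $L^c$. On $L\setminus K$ we
have $w+\ve v\ge s+p$, so $g=s+p$ on all of $K^c$. Thus $g$ is hyperharmonic on
$K^c$ and on the interior of $L$, and hence on $X$. Since $g\ge s+\psi$,
\[
\int(s+\psi)\,d\mu\le g(x)\le u(x)+\ve+\ve v(x).
\]
As $\ve>0$ was arbitrary, the theorem follows.
\end{proof}

\section{Reduced functions of Borel functions}

The method of Lemma \ref{key} also applies to Borel functions on an arbitrary
balayage space, if we admit one more tool, which was not used above. By Choquet's
capacitability theorem, $R_w^A=\sup\{R_w^K\colon K\subset A\text{ compact}\}$ for
all $w\in\W$ and Borel sets $A$ (see \cite[Section VI.1]{BH}).

\begin{proposition}\label{borel}
If $\vp\ge0$ is Borel measurable, then $R_\vp=M_\vp=N_\vp$ on the set
$\{R_\vp<\infty\}$.
\end{proposition}

\begin{proof}
Let $0<\lambda<1$, $\vp\le w\in\W$ and $A:=\{\vp\ge\lambda w\}$. If $w'\in\W$ and
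$w'\ge w$ on $A$, then $\lambda w+(1-\lambda)w'\ge\vp$. So
$R_\vp\le\lambda w+(1-\lambda)R_w^A$. For compact $K\subset A$, (H1) gives
$\lambda R_w^K=H_{K^c}(\lambda w)\le H_{K^c}\vp\le M_\vp$. Hence
\[
R_\vp\le\lambda w+(1-\lambda)\lambda^{-1}M_\vp .
\]
Taking the infimum over $w$, we get $\lambda R_\vp\le M_\vp$ wherever $R_\vp$ is
finite. Let $\lambda\to1$, and use (\ref{easy}) and Theorem \ref{main}.
\end{proof}

\begin{remark}{\rm
The equality $R_\vp=N_\vp$ is known to hold on all of $X$. See
\cite[Theorem 6.3]{BB}, and \cite[Theorem 1.1]{HN20}, where it is proved by means
of the associated Hunt process. Proposition \ref{borel} recovers it for all Borel
functions having a finite majorant in $\W$. The cancellation in our proof gives no
information at points where $R_\vp$ is infinite.
}\end{remark}

\end{document}
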